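\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\id}{Id}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}
\title[A short proof of exact dimensionality]{A short proof of exact dimensionality for dynamical stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

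\begin{abstract}
Ledrappier and Lessa showed that the Oseledets flags of a random walk on \(\SL_d(\R)\) have exact dimensional distributions if the walk is countably supported and has a finite first moment. We give a short proof of their theorem and of their dimension formula. The proof does not need the support to be countable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exact dimension}

Let \(\mu\) be a probability on \(\SL_d(\R)\) with finite first moment, that is, \(\int \log\|g\|\,d\mu(g)<\infty\). The theorem of Oseledets attaches to a two-sided sequence of independent matrices with law \(\mu\) exponents \(\chi_1>\dots>\chi_N\), multiplicities \(d_1,\dots,d_N\), and a random splitting
\[\R^d=E_1(\om)\oplus\dots\oplus E_N(\om),\qquad \dim E_i(\om)=d_i.\]
The splittings with these dimensions form an open subset \(\X\) of a product of Grassmannians, which we equip with a Riemannian distance.

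\begin{theorem}\label{Mexact}
Let \(\mu\) be any probability on \(\SL_d(\R)\) with finite first moment, and let \(M\) be the law on \(\X\) of the Oseledets splitting. There is a constant \(\Delta\) such that
\[\lim_{r\to0}\frac{\log M(B(x,r))}{\log r}=\Delta\qquad\text{for \(M\)-a.e. }x\in\X.\]
\end{theorem}

For countably supported \(\mu\) this is the main theorem of Ledrappier and Lessa \cite[Theorem 1.1]{ll2}, who ask in \cite[Section 1.3]{ll2} whether that assumption can be weakened. As in their paper, \(M\) is the product of the laws \(\nu\) and \(\nu'\) of the unstable and stable flags. We prove that these two measures, and their images in coarser flag spaces, are exact dimensional, with the dimension formula of \cite{ll2} (theorems \ref{flagtheorem} and \ref{maintheorem}).

\subsection{Structure of the flag space}

For \(d=2\) the walk contracts the flag space at a single rate, and the dimension is the Furstenberg entropy divided by that rate (Ledrappier \cite{ledrappier}, Hochman and Solomyak \cite{hochman-solomyak}). In higher dimension the rates are the differences \(\chi_i-\chi_j\). Building on work on iterated function systems (\cite{feng-hu}, \cite{barany-kaenmaki}, \cite{feng}), Rapaport \cite{rapaport} treated projective space for finitely supported, strongly irreducible and proximal walks. Ledrappier and Lessa (\cite{ll1}, \cite{ll2}, after \cite{lessa}) separated the rates on flag spaces by a tower of equivariant fibrations, whose terms they call configuration spaces.

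Their proof has four parts. The entropy is shown to be finite by perturbing \(\mu\). The fibrations are given vector bundle coordinates, and the changes of coordinates are computed. Fibers with a single rate are handled by differentiation of measures, a maximal inequality and Maker's ergodic theorem. Finally the dimensions of the fibers are added by the method of Ledrappier and Young \cite{ledrappier-young}, which includes a counting argument that uses the countable support.

Two recent papers deal with contracting stationary measures of random diffeomorphisms. Brown and Rodriguez Hertz \cite{brown-hertz} allow several rates. They follow \cite{ledrappier-young} and assume a discrete driving measure of finite entropy. Mukherjee \cite{mukherjee} allows a general driving measure and obtains exact dimension when there is a single rate, again through Maker's theorem.

We keep the configuration spaces and the entropies of \cite{ll1} and \cite{ll2}, but need none of the four parts above. We regard a configuration space as the quotient of \(\GL_d(\R)\) by a group of block triangular matrices. The geometry then reduces to two estimates on conjugation by block diagonal matrices.

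\subsection{Addition formulas}

Let \(\la_1<\dots<\la_k\) be the distinct rates, and put \(\la_{k+1}=\infty\). The \(t\)-th level \(x_t\) of the tower retains the directions with rates \(\la_1,\dots,\la_t\). Let \(\kappa_t\) be the information it carries about the last matrix applied. We estimate the mass of a ball of radius \(e^{-s}\) directly, for all rates at once, and find the dimension in the form
\begin{equation}\label{introformula}
\de=\sum_{t=1}^k\kappa_t\Big(\frac1{\la_t}-\frac1{\la_{t+1}}\Big).
\end{equation}

The formula can be read as follows. Suppose that we know the flag up to an error \(e^{-s}\) and run the walk backwards. Between the times \(s/\la_{t+1}\) and \(s/\la_t\) we can still locate \(x_t\), but no higher level. So each step in this range accounts for an amount \(\kappa_t\) of information.

Each of the two inequalities in \eqref{introformula} comes from applying Markov's inequality and the Borel--Cantelli lemma to explicit random variables with bounded mean. For the lower bound we use a likelihood ratio built from test functions in the Donsker--Varadhan formula. For the upper bound we use a pointwise form of the inequality \(I(Z,Y)\le I(X,Y)+H(Z|X)\). The only discrete object is the cube \(Z\) of side \(e^{-s}\) that contains the flag, and for this reason the support of \(\mu\) plays no role.

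Several of these devices are borrowed. This use of likelihood ratios is familiar from Algoet and Cover's proof of the Shannon--McMillan--Breiman theorem \cite{algoet-cover}. Cutting time at the moments \(s/\la_t\) is the idea behind the approximate squares of self-affine carpets \cite{mcmullen}. Bounding the entropy through a dimension estimate goes back to Ledrappier \cite{ledrappier-positivity}.

\subsection{Lyapunov dimension}

Let \(D_t\) be the sum of \(d_id_j\) over the pairs with \(\chi_i-\chi_j=\la_t\), and let \(\kappa(\mu,\nu)\) be the Furstenberg entropy. The Lyapunov dimension of \cite[Section 1.4]{ll2} can be written as
\[\dim_{\mathrm{LY}}\nu=\max\Big\{\sum_t \alpha_t\;:\;0\le \alpha_t\le D_t,\ \sum_t\alpha_t\la_t=\kappa(\mu,\nu)\Big\}.\]
Theorem \ref{flagtheorem} exhibits \(\dim\nu\) as one of the sums in this maximum. We thus recover the entropy inequality of \cite[Theorem 2.1]{ll2}, and obtain \cite[Theorem 1.2]{ll2} without countability.

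\begin{corollary}
If \(\mu\) has finite first moment, then \(\kappa(\mu,\nu)\le\sum_{i<j}d_id_j(\chi_i-\chi_j)\) and \(\dim\nu\le\dim_{\mathrm{LY}}\nu\).
\end{corollary}

\subsection{Organization of the paper}

Section \ref{results} contains the definitions and the full statements. Section \ref{dynamics} gives the two geometric estimates, and section \ref{entropy} the facts we need about entropy. The two bounds on the dimension are proved in section \ref{proof} and applied to flags in section \ref{flags}.

No result of \cite{ll1} or \cite{ll2} is used. Besides basic measure theory and calculus, we rely on the theorems of Oseledets and Birkhoff, the chain rule \eqref{chainrule} and the variational formula \eqref{DV}.

\section{Statement of results}\label{results}

From now on \(\mu\) is a probability on \(\SL_d(\R)\) with finite first moment, and \(G=\GL_d(\R)\). Let \(\Omega=\SL_d(\R)^\Z\) carry the measure \(m=\mu^\Z\), with expectation \(\E\), coordinates \(g_n\), and shift \(\s\) given by \(g_n\circ\s=g_{n+1}\). We call \((g_n)_{n<0}\) the past and \((g_n)_{n\ge0}\) the future, and write
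\[h_0=\id,\qquad h_n=g_{-1}g_{-2}\cdots g_{-n}.\]

\subsection{Oseledets splitting}

We use the multiplicative ergodic theorem in the following form (\cite{oseledets}; see \cite[Chapters 3 and 4]{arnold}). On an invariant set of full measure, the splitting \(\R^d=\bigoplus_iE_i(\om)\) is defined, is measurable, and has these properties, the limits being taken as \(n\to+\infty\).
\begin{enumerate}
\item[(O1)] \(E_i(\om)=h_n(\om)E_i(\s^{-n}\om)\) for all \(n\ge0\).
\item[(O2)] \(\frac1n\log\|h_n(\om)^{-1}v\|\to-\chi_i\), uniformly over unit vectors \(v\in E_i(\om)\).
\item[(O3)] \(\frac1n\log\sin\angle\big(E_i(\s^{-n}\om),\bigoplus_{j\ne i}E_j(\s^{-n}\om)\big)\to0\).
\item[(O4)] The unstable flag \(U=(\bigoplus_{j\le i}E_j)_i\) is a function of the past, and the stable flag \(S=(\bigoplus_{j\ge i}E_j)_i\) is a function of the future.
\end{enumerate}
We denote by \(\F\) and \(\F'\) the flag manifolds in which \(U\) and \(S\) take their values, and by \(\nu\) and \(\nu'\) the laws of \(U\) and \(S\).

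\subsection{Entropy and dimension on flag spaces}

\subsubsection{Dynamical stationary measures}

A \emph{left filtration} is a family \(L\) of initial segments of \(\{1,\dots,N\}\) that includes the empty set and the whole set. We write \(L(i)\) for the smallest member of \(L\) containing \(i\). The subspaces \(\bigoplus_{i\in I}E_i\), \(I\in L\), form a random flag \(E_L\). Let \(\F_L\) be the manifold of flags of that type and \(\nu_L\) the law of \(E_L\).

By (O1) and (O4), the law of \(E_L\) given \(g_{-1}=g\) is \(g_*\nu_L\). In particular \(\nu_L\) is \(\mu\)-stationary.

\subsubsection{Furstenberg entropy}

The relative entropy of two probabilities is \(\KL(P\|Q)=\int\log\frac{dP}{dQ}\,dP\in[0,\infty]\) if \(P\ll Q\), and \(+\infty\) otherwise. The mutual information \(I(X,Y)\) is the entropy of the joint law of \(X\) and \(Y\) relative to the product of their laws. The Furstenberg entropy of \(\nu_L\) is
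\[\kappa(\mu,\nu_L)=\int\KL(g_*\nu_L\|\nu_L)\,d\mu(g)=I(g_{-1},E_L).\]

\subsubsection{Exact dimension}\label{dimsection}

The lower and upper local dimensions of a probability \(\eta\) at a point \(x\) are the lower and upper limits of \(\log\eta(B(x,r))/\log r\) as \(r\to0\). If both equal \(\de\) almost everywhere, \(\eta\) is \emph{exact dimensional} and \(\dim\eta=\de\). On a manifold, all Riemannian distances and all distances induced by smooth embeddings in Euclidean space give the same local dimensions. They are almost everywhere at most the dimension of the manifold (see \cite[Chapter 10]{falconer}).

\begin{theorem}[Exact dimension on flag spaces]\label{flagtheorem}
Let \(L\) be a left filtration. Let \(\la_1<\dots<\la_k\) be the values of \(\chi_i-\chi_j\) on the pairs with \(j\notin L(i)\), and let \(D_t\) be the sum of \(d_id_j\) over those of the pairs that give the value \(\la_t\). Then \(\nu_L\) is exact dimensional, and
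\[\dim\nu_L=\sum_{t=1}^k\gamma_t,\qquad\kappa(\mu,\nu_L)=\sum_{t=1}^k\gamma_t\la_t,\qquad0\le\gamma_t\le D_t,\]
where \(\gamma_t\) is the quotient by \(\la_t\) of a fibered entropy, given in \eqref{gammat}.
\end{theorem}

\subsection{Entropy and dimension on configuration spaces}

\subsubsection{Admissible orders}

Write \(\R^d=\R^{d_1}\oplus\dots\oplus\R^{d_N}\). Let \(\mm_{ij}\) be the space of matrices that map the \(i\)-th summand into the \(j\)-th and vanish on the other summands. For a set \(J\) of pairs, put \(\mm(J)=\bigoplus_{(i,j)\in J}\mm_{ij}\). The \emph{rate} of the pair \((i,j)\) is \(\chi_i-\chi_j\).

An \emph{admissible order} is a reflexive and transitive relation \(T\) on \(\{1,\dots,N\}\) that is contained in \(T_0=\{(i,j):i\le j\}\). Then \(\mm(T)\) is an algebra containing the block diagonal matrices. Its invertible elements form a closed subgroup \(H_T\) of \(G\), with Lie algebra \(\mm(T)\).

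\subsubsection{Configuration spaces}

Set \(\X_T=G/H_T\). Choose measurably \(c(\om)\in G\) that maps each summand \(\R^{d_i}\) isometrically onto \(E_i(\om)\), and let
\[E_T(\om)=c(\om)H_T\in\X_T.\]
Any matrix mapping the summands onto the \(E_i(\om)\) gives the same coset. Hence \(E_T(\om)=h_n(\om)E_T(\s^{-n}\om)\). Let \(\nu_T\) be the law of \(E_T\).

These are the objects of \cite{ll2} in another notation. The sets \(T(i)=\{j:(i,j)\in T\}\) are the atoms of an admissible topology, the coset \(E_T\) records the subspaces \(\bigoplus_{j\in T(i)}E_j\), and \(T\subset T'\) is written there as \(T\prec T'\).

\subsubsection{Fibered entropy}

If \(T\subset T'\), the natural equivariant projection \(\X_T\to\X_{T'}\) sends \(E_T\) to \(E_{T'}\). For \(y\in\X_{T'}\), let \(\nu_{T,T'}^y\) and \(\mu^y\) be Borel versions of the laws of \(E_T\) and of \(g_{-1}\) given \(E_{T'}=y\). The \emph{fibered entropy} is the conditional mutual information
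\begin{equation}\label{kappadef}
\kappa_{T,T'}=I(g_{-1},E_T|E_{T'})=\KL(P\|Q),
\end{equation}
where \(P\) is the law of \((g_{-1},E_T)\) and \(Q=\int\mu^y\otimes\nu_{T,T'}^y\,d\nu_{T'}(y)\). The chain rule \(I(W,(X,Y)|Z)=I(W,X|Y,Z)+I(W,Y|Z)\), valid in \([0,\infty]\) for random variables in Polish spaces (\cite{pinsker}, \cite{wyner}), gives
\begin{equation}\label{chainrule}
\kappa_{T,T''}=\kappa_{T,T'}+\kappa_{T',T''}\qquad\text{for }T\subset T'\subset T''.
\end{equation}

\subsubsection{Exact dimension result}\label{tower}

Let \(T\subsetneq T'\) be admissible orders. Let \(0<\la_1<\dots<\la_k\) be the rates of the pairs in \(T'\setminus T\), and put \(\la_{k+1}=\infty\). For \(0\le t\le k\) define
\[J_t=\{(i,j)\in T':\chi_i-\chi_j\ge\la_{t+1}\},\qquad T^t=T\cup J_t.\]
Rates are non-negative on \(T'\), and the rate of \((i,l)\) is the sum of the rates of \((i,j)\) and \((j,l)\). So \(\mm(J_t)\) is a two-sided ideal of \(\mm(T')\), and \(T^t\) is an admissible order. We have
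\[T=T^k\subset\dots\subset T^1\subset T^0=T',\]
and \(T^{t-1}\setminus T^t\) consists of the pairs in \(T'\setminus T\) with rate \(\la_t\).

\begin{theorem}[Exact dimension on configuration spaces]\label{maintheorem}
The entropy \(\kappa_{T,T'}\) is finite, and for \(\nu_{T'}\)-a.e. \(y\) the measure \(\nu_{T,T'}^y\) is exact dimensional with dimension
\[\de=\sum_{t=1}^k\frac{\kappa_{T^t,T^{t-1}}}{\la_t}.\]
\end{theorem}

A monotone path in the sense of \cite{ll2} removes the pairs of \(T'\setminus T\) one at a time, in order of non-decreasing rate, so it passes through every \(T^t\). In view of \eqref{chainrule}, theorem \ref{maintheorem} therefore contains Theorems 2.7 and 2.8 of \cite{ll2}.

\section{Dynamics on configuration spaces}\label{dynamics}

Until the end of section \ref{proof} we fix \(T\subsetneq T'\) and abbreviate
\[x_t=E_{T^t},\qquad x=x_k,\qquad y=x_0,\qquad\nu_t^y=\nu_{T^t,T'}^y,\qquad\kappa_t=\kappa_{T^t,T'}.\]
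The projection onto \(\X_{T^t}\) from any higher level is denoted by \(\pi_t\). We embed \(\X_T\) smoothly in some \(\R^q\) and use the Euclidean distance. Constant factors are absorbed in the notation \(e^{o(n)}\).

\subsection{Coordinates for the action}

Let \(c_n=c\circ\s^{-n}\). By (O1),
\begin{equation}\label{diagonal}
h_nc_n=c_0a_n
\end{equation}
with \(a_n\) block diagonal. Call its blocks \(a_{n,1},\dots,a_{n,N}\). By (O2) and (O3), almost surely
\begin{equation}\label{tempered}
\|c_n^{\pm1}\|\le e^{o(n)},\qquad\|a_{n,i}^{\pm1}\|\le e^{\pm n\chi_i+o(n)}.
\end{equation}
Consequently, for \(u\in\mm_{ij}\),
\begin{equation}\label{conjugation}
\begin{aligned}
\|a_n^{-1}ua_n\|&\le e^{n(\chi_i-\chi_j)+o(n)}\|u\|,\\
\|a_nua_n^{-1}\|&\le e^{-n(\chi_i-\chi_j)+o(n)}\|u\|.
\end{aligned}
\end{equation}
We call a measurable set \(\Lambda\subset\Omega\) \emph{uniform} if \(\|c_0^{\pm1}\|\) is bounded on \(\Lambda\) and \eqref{tempered} holds uniformly on \(\Lambda\) as \(n\to\infty\). By Egorov's theorem, countably many uniform sets cover almost all of \(\Omega\).

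\subsection{Backward iteration}

Going backwards, an error in \(x\) spreads to level \(t\) at rate at most \(\la_t\).

\begin{lemma}[Backward estimate]\label{backward}
The following holds for a.e. \(\om\). If \(z\in\X_T\) satisfies \(\pi_0z=y\) and is close enough to \(x\), then for all \(1\le t\le k\) and \(n\ge0\) there is \(b\in G\) with
\[h_n^{-1}\pi_tz=b\,h_n^{-1}x_t,\qquad\|b-\id\|\le e^{n\la_t+o(n)}|z-x|.\]
The term \(o(n)\) does not depend on \(z\).
\end{lemma}

\begin{proof}
The fiber over \(y\) is the submanifold \(c_0H_{T'}/H_T\), and \(\mm(T'\setminus T)\) is a complement of \(\mm(T)\) in \(\mm(T')\). By the inverse function theorem, \(z=c_0(\id+u)H_T\) with \(u\in\mm(T'\setminus T)\) and \(\|u\|=O(|z-x|)\).

Split \(u=u'+u''\), where \(u'\) collects the blocks of rate at most \(\la_t\) and \(u''\in\mm(J_t)\). Then
\[\id+u=(\id+u')\big(\id+(\id+u')^{-1}u''\big),\]
and the last factor lies in \(H_{T^t}\) because \(\mm(J_t)\) is an ideal. Hence \(\pi_tz=c_0(\id+u')H_{T^t}\). Using \eqref{diagonal} and \(a_n\in H_{T^t}\), we get
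\[h_n^{-1}\pi_tz=c_n(\id+a_n^{-1}u'a_n)H_{T^t},\qquad h_n^{-1}x_t=c_nH_{T^t}.\]
Take \(b=\id+c_na_n^{-1}u'a_nc_n^{-1}\) and apply \eqref{tempered} and \eqref{conjugation}.
\end{proof}

\subsection{Forward iteration}

Level \(t\) and the last \(n\) matrices determine \(x\) up to an error that decays at rate \(\la_{t+1}\). The next lemma plays the role of \cite[Lemma 6.4]{ll2}.

\begin{lemma}[Forward estimate]\label{forward}
Let \(\Lambda\) be uniform and \(0\le t<k\). If \(\om,\tilde\om\in\Lambda\) satisfy \(x_t(\om)=x_t(\tilde\om)\) and \(h_n(\om)=h_n(\tilde\om)\), then
\[|x(\om)-x(\tilde\om)|\le e^{-n\la_{t+1}+o(n)},\]
where the term \(o(n)\) depends only on \(\Lambda\).
\end{lemma}

\begin{proof}
Write \(c_n,a_n,h_n\) for the values at \(\om\), and \(\tilde c_n=c_n(\tilde\om)\). The hypotheses give \(x_t(\s^{-n}\om)=x_t(\s^{-n}\tilde\om)\). So \(u=c_n^{-1}\tilde c_n\) belongs to \(H_{T^t}\), and \(\|u^{\pm1}\|\le e^{o(n)}\).

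Split \(u=u'+u''\) with \(u'\in\mm(T)\) and \(u''\in\mm(J_t\setminus T)\). The block triangular matrices \(u\) and \(u'\) have the same diagonal blocks, hence the same determinant, and Cramer's rule gives \(\|(u')^{-1}\|\le e^{o(n)}\). Therefore
\[u=(\id+w)u',\qquad u'\in H_T,\qquad w=u''(u')^{-1}\in\mm(J_t),\qquad\|w\|\le e^{o(n)}.\]
By \eqref{diagonal},
\[x(\tilde\om)=h_nc_nuH_T=c_0(\id+a_nwa_n^{-1})H_T,\qquad x(\om)=c_0H_T.\]
By \eqref{conjugation}, \(\|a_nwa_n^{-1}\|\le e^{-n\la_{t+1}+o(n)}\). The lemma follows, since \(c_0\) stays in a compact subset of \(G\) and the map \(G\to\X_T\) is smooth.
\end{proof}

\section{Fibered entropy}\label{entropy}

\subsection{Conditional distributions}

Let \(\cB_n\) be the \(\sigma\)-algebra generated by \(y\) and \((g_j)_{j\ge-n}\).

\begin{lemma}[Markov property]\label{markov}
Given \(\cB_n\), the law of \(g_{-n-1}\) is \(\mu^{h_n^{-1}y}\) and the law of \(x_t\) is \((h_n)_*\nu_t^{h_n^{-1}y}\).
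\end{lemma}

\begin{proof}
The flags \(U\) and \(S\) determine the splitting, so \((g_{-1},x_t)\) is a function of the past and of \(S\). Since \(S\) is a function of the future, this pair is conditionally independent of the future given \(S\). Now \(x_t\) determines \(y\), and \(y\) determines \(S\), so the same is true given \(y\). This is the case \(n=0\).

For general \(n\), note that \(\cB_n\) is generated by \(y\circ\s^{-n}=h_n^{-1}y\) and the future of \(\s^{-n}\om\). Apply the case \(n=0\) at \(\s^{-n}\om\), and use \(x_t=h_n\,(x_t\circ\s^{-n})\).
\end{proof}

In the rest of this section \(1\le t\le k\), and \(P,Q\) are the measures on \(G\times\X_{T^t}\) for which \eqref{kappadef} reads \(\kappa_t=\KL(P\|Q)\).

\subsection{Approximation of fibered entropy}

The Donsker--Varadhan formula (\cite{donsker-varadhan}; see \cite[Lemma 1.4.3]{dupuis-ellis}) states that for probabilities on a Polish space
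\begin{equation}\label{DV}
\KL(P\|Q)=\sup_f\Big(\int f\,dP-\log\int e^f\,dQ\Big),
\end{equation}
where \(f\) runs over the bounded continuous functions and the value \(+\infty\) is allowed. On a manifold, compactly supported \(f\) suffice, by cutting off and dominated convergence.

\begin{lemma}[Test functions]\label{test}
For every real \(\beta<\kappa_t\) there is a bounded Borel function \(F\) on \(G\times\X_{T^t}\) such that:
\begin{enumerate}
\item \(\E F(g_{-1},x_t)>\beta\);
\item \(\int e^{F(g,z)}\,d\mu^{\pi_0z}(g)=1\) for all \(z\);
\item \(F(g,bz)-F(g,z)\to0\) as \(b\to\id\), uniformly over all \(g\) and all \(z\) with \(\pi_0(bz)=\pi_0z\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compactly supported continuous \(f\) for which the expression in \eqref{DV} exceeds \(\beta\), and set
\[F(g,z)=f(g,z)-\log\int e^{f(g',z)}\,d\mu^{\pi_0z}(g').\]
Then (2) holds. By Jensen's inequality the mean of the logarithmic term at \(z=x_t\) is at most \(\log\int e^f\,dQ\), which gives (1). The difference in (3) is bounded in absolute value by \(2\sup_{g',z'}|f(g',bz')-f(g',z')|\). This tends to \(0\) because \(f\) is continuous with compact support.
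\end{proof}

\subsection{Change of conditioning}

\begin{lemma}[Entropy density]\label{density}
Suppose that \(\kappa_t<\infty\). There is an integrable function \(\phi_t\) on \(\Omega\), with \(\E\phi_t=\kappa_t\), that has the following property. If \(0\le n\le n'\) and \(Y\ge0\) is measurable with respect to \(\cB_n\) and \(x_t\) jointly, then
\[\E\Big[\,Y\exp\Big(-\sum_{n\le l<n'}\phi_t\circ\s^{-l}\Big)\,\Big|\,\cB_{n'}\Big]\le\E[\,Y\,|\,\cB_n].\]
\end{lemma}

\begin{proof}
Let \(\rho=dP/dQ\) and \(\phi_t=\log\rho(g_{-1},x_t)\). This function is integrable with mean \(\kappa_t\). Let \(\eta_l=(h_l)_*\nu_t^{h_l^{-1}y}\), which is the law of \(x_t\) given \(\cB_l\).

The map \((g,z)\mapsto(g,\pi_0z)\) sends both \(P\) and \(Q\) to the law of \((g_{-1},y)\). The conditional measure over \((g_{-1},y)\) is \(\eta_1\) for \(P\), by lemma \ref{markov}, and it is \(\eta_0\) for \(Q\). Hence \(d\eta_1(z)=\rho(g_{-1},z)\,d\eta_0(z)\) almost surely. Apply this at \(\s^{-l}\om\) and push forward by \(h_l\) to get \(d\eta_{l+1}(z)=\rho(g_{-l-1},h_l^{-1}z)\,d\eta_l(z)\). Thus
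\[d\eta_{n'}=R\,d\eta_n,\qquad R(z)=\prod_{n\le l<n'}\rho(g_{-l-1},h_l^{-1}z).\]
The random function \(R\) is \(\cB_{n'}\)-measurable, and \(\log R(x_t)\) is the sum in the statement. Write \(Y=\psi(x_t)\) with \(\psi\ge0\) a \(\cB_n\)-measurable random function. The left-hand side of the inequality is then
\[\int\frac\psi R\,d\eta_{n'}=\int_{\{R>0\}}\psi\,d\eta_n\le\E[\,Y\,|\,\cB_n].\qedhere\]
\end{proof}

The proof also shows that \(\kappa_t=\E\log\frac{d\eta_1}{d\eta_0}(x_t)\), which is how the fibered entropy is defined in \cite{ll2}.

\section{Proof of theorem \ref{maintheorem}}\label{proof}

By \eqref{chainrule}, \(\kappa_t=\sum_{1\le l\le t}\kappa_{T^l,T^{l-1}}\). Exchanging two sums of non-negative terms gives
\begin{equation}\label{delta}
\de=\sum_{t=1}^k\kappa_t\Big(\frac1{\la_t}-\frac1{\la_{t+1}}\Big)\in[0,\infty].
\end{equation}
As \(\nu_k^y\) is the law of \(x\) given \(y\), we must show that \(\de\) is finite and that, almost surely, both local dimensions of \(\nu_k^y\) at \(x\) equal \(\de\). By monotonicity it is enough to consider radii proportional to \(e^{-s}\), with \(s\) a positive integer.

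Given a parameter \(\theta>0\), we cut time at the integers
\[n_t=\lfloor\theta s/\la_t\rfloor,\qquad 0=n_{k+1}\le n_k\le\dots\le n_1.\]
We shall use two facts. First, if \(\phi\) is integrable, Birkhoff's theorem gives almost surely
\begin{equation}\label{birkhoff}
\sum_{n_{t+1}\le n<n_t}\phi\circ\s^{-n}=\theta s\Big(\frac1{\la_t}-\frac1{\la_{t+1}}\Big)\E\phi+o(s).
\end{equation}
Second, for random variables \(W_s\ge0\), Markov's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{BC}
\limsup_{s\to\infty}\E W_s<\infty\quad\Longrightarrow\quad\text{a.s., }W_s\le s^2\text{ for all large }s.
\end{equation}

\subsection{Proof of the lower bound}

Fix \(\theta<1\) and real numbers \(\beta_t<\kappa_t\), and let \(F_t\) be the corresponding functions from lemma \ref{test}. For \(z\in\X_T\) in the fiber over \(y\), put
\[\Phi_s(z)=\sum_{t=1}^k\ \sum_{n_{t+1}\le n<n_t}F_t(g_{-n-1},h_n^{-1}\pi_tz),\qquad W_s=\int e^{\Phi_s(z)}\,d\nu_k^y(z).\]

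We claim that \(\E W_s=1\). Consider the term of \(\Phi_s\) with the largest index \(n\), and condition on \(\cB_n\). This fixes \(\nu_k^y\), \(h_n\) and all the other terms, while \(g_{-n-1}\) has law \(\mu^{h_n^{-1}y}\) by lemma \ref{markov}. The point \(h_n^{-1}\pi_tz\) lies over \(h_n^{-1}y\). So, by Fubini's theorem and lemma \ref{test}(2), deleting this term does not change \(\E W_s\). Deleting the terms one after another proves the claim. By \eqref{BC}, almost surely \(W_s\le s^2\) for large \(s\).

Now let \(z\) lie over \(y\), with \(|z-x|\le e^{-s}\) and \(s\) large. For \(n<n_t\), the matrix \(b\) of lemma \ref{backward} satisfies
\[\|b-\id\|\le e^{-(1-\theta)s+o(s)}.\]
The points \(h_n^{-1}\pi_tz\) and \(h_n^{-1}x_t\) both lie over \(h_n^{-1}y\). By lemma \ref{test}(3), corresponding terms of \(\Phi_s(z)\) and \(\Phi_s(x)\) differ by \(o(1)\), uniformly in \(n\) and \(z\). There are \(O(s)\) terms, so \(\Phi_s(z)=\Phi_s(x)+o(s)\). Restricting the integral defining \(W_s\) to these \(z\), we obtain
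\[\nu_k^y\big(B(x,e^{-s})\big)\le s^2e^{-\Phi_s(x)+o(s)}.\]

The terms of \(\Phi_s(x)\) are \(F_t(g_{-1},x_t)\circ\s^{-n}\). By \eqref{birkhoff} and lemma \ref{test}(1), almost surely
\[\liminf_{r\to0}\frac{\log\nu_k^y(B(x,r))}{\log r}\ge\theta\sum_{t=1}^k\beta_t\Big(\frac1{\la_t}-\frac1{\la_{t+1}}\Big).\]
Letting \(\theta\uparrow1\) and \(\beta_t\uparrow\kappa_t\) along sequences, we see that the lower local dimension is almost surely at least \(\de\).

In particular \(\de\le q\), by section \ref{dimsection}. The coefficients in \eqref{delta} are positive, so every \(\kappa_t\) is finite, including \(\kappa_k=\kappa_{T,T'}\).

\subsection{Proof of the upper bound}

Fix \(\theta>1\). Partition \(\R^q\) by a grid of half-open cubes of side \(e^{-s}\), and let \(Z\) be the cube containing \(x\). For a cube \(C\) and a \(\sigma\)-algebra \(\mathcal A\), write \(p(C|\mathcal A)=m(Z=C\,|\,\mathcal A)\). Its value at \(C=Z\) is denoted by \(p(Z|\mathcal A)\) and is almost surely positive. By lemma \ref{markov}, \(p(Z|\cB_0)=\nu_k^y(Z)\), and this is what we must bound from below.

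For \(0\le t\le k\), let \(\cC_t\) be generated by \(x_t\) and \(\cB_{n_{t+1}}\). Note that \(\cC_0=\cB_{n_1}\). For \(1\le t\le k\), with \(\phi_t\) from lemma \ref{density}, let
\[R_t=\exp\sum_{n_{t+1}\le n<n_t}\phi_t\circ\s^{-n}.\]
We claim that almost surely, for all large \(s\),
\begin{align}
p(Z|\cC_t)&\ge s^{-2}&&(0\le t\le k),\label{first}\\
p(Z|\cB_{n_{t+1}})&\ge s^{-2}R_t^{-1}\,p(Z|\cC_t)\,p(Z|\cB_{n_t})&&(1\le t\le k).\label{second}
\end{align}

For \(t=k\), inequality \eqref{first} holds because \(Z\) is \(\cC_k\)-measurable. Let \(t<k\) and let \(\Lambda\) be a uniform set. Almost every conditional measure of \(m\) given \(\cC_t\) is carried by a set on which \(x_t\) and \(h_{n_{t+1}}\) are constant. By lemma \ref{forward}, the values of \(x\) on the intersection of such a set with \(\Lambda\) lie within \(e^{-\theta s+o(s)}\) of each other. For \(s\) large, depending only on \(\Lambda\), they therefore meet at most \(2^q\) cubes. Summing over the cubes with \(p(C|\cC_t)>0\), we get
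\[\E\Big[\frac{\mathbf 1_\Lambda}{p(Z|\cC_t)}\Big]=\E\sum_C\frac{m(\Lambda\cap\{Z=C\}\,|\,\cC_t)}{p(C|\cC_t)}\le2^q.\]
By \eqref{BC}, inequality \eqref{first} holds for large \(s\) almost everywhere on \(\Lambda\), and hence almost everywhere on \(\Omega\).

For \eqref{second}, write \(\cB=\cB_{n_{t+1}}\) and \(\cB'=\cB_{n_t}\), so that \(\cB\subset\cB'\). We bound the value at \(Z\) by the sum over all cubes with \(p(C|\cB)>0\), condition on \(\cB'\), and apply lemma \ref{density} to \(Y=p(C|\cC_t)\), for which \(\E[Y|\cB]=p(C|\cB)\):
\begin{align*}
\E\Big[\frac{p(Z|\cB')\,p(Z|\cC_t)}{p(Z|\cB)\,R_t}\Big]
&\le\E\sum_C\frac{p(C|\cB')}{p(C|\cB)}\;\E\Big[\frac{p(C|\cC_t)}{R_t}\,\Big|\,\cB'\Big]\\
&\le\E\sum_Cp(C|\cB')\le1.
\end{align*}
Now \eqref{BC} gives \eqref{second}.

We chain the inequalities \eqref{second} for \(t=k,\dots,1\), and use \eqref{first} for the factors \(p(Z|\cC_t)\) and for the last factor \(p(Z|\cB_{n_1})=p(Z|\cC_0)\). Together with \eqref{birkhoff} and \eqref{delta}, this yields
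\[\nu_k^y(Z)=p(Z|\cB_0)\ge s^{-4k-2}\prod_{t=1}^kR_t^{-1}=e^{-\theta\de s+o(s)}.\]
Since \(Z\subset B(x,\sqrt q\,e^{-s})\), the upper local dimension is almost surely at most \(\theta\de\). Letting \(\theta\downarrow1\) along a sequence completes the proof of theorem \ref{maintheorem}.\qed

\section{Exact dimension on flag spaces}\label{flags}

\subsection{Proof of theorem \ref{flagtheorem}}

We may assume that \(\F_L\) is not a point. Consider the admissible order
\[T_L=\{(i,j):i\le j,\ j\in L(i)\}\subsetneq T_0.\]
We have \(\X_{T_0}=\F'\) and \(E_{T_0}=S\). Also \(\F_L=G/P_L\), where \(P_L\) is the group of invertible matrices in \(\mm(\{(i,j):j\in L(i)\})\). The intersection of \(P_L\) and \(H_{T_0}\) is \(H_{T_L}\), and their Lie algebras together span all matrices. Therefore
\begin{equation}\label{embedding}
\X_{T_L}\longrightarrow\F_L\times\F',\qquad gH_{T_L}\longmapsto(gP_L,gH_{T_0})
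\end{equation}
is injective and has bijective differential. So it is a diffeomorphism onto an open set, and it sends \(E_{T_L}\) to \((E_L,S)\).

By (O4), \(S\) is independent of \((g_{-1},E_L)\). Under \eqref{embedding} we thus have, for \(\nu'\)-a.e. \(y\),
\[\nu_{T_L,T_0}^y=\nu_L\otimes\delta_y,\qquad\kappa_{T_L,T_0}=I(g_{-1},E_L)=\kappa(\mu,\nu_L).\]
Let \(T_L=T^k\subset\dots\subset T^0=T_0\) be the orders of section \ref{tower}, and put
\begin{equation}\label{gammat}
\gamma_t=\frac{\kappa_{T^t,T^{t-1}}}{\la_t}=\frac{I(g_{-1},E_{T^t}|E_{T^{t-1}})}{\la_t}.
\end{equation}
By theorem \ref{maintheorem}, \(\nu_L\) is exact dimensional with dimension \(\sum_t\gamma_t\). By \eqref{chainrule}, \(\kappa(\mu,\nu_L)=\sum_t\gamma_t\la_t\). Finally, apply theorem \ref{maintheorem} to the pair \(T^t\subset T^{t-1}\), whose only rate is \(\la_t\). It shows that \(\gamma_t\) is the dimension of a measure on a fiber of \(\X_{T^t}\to\X_{T^{t-1}}\). These fibers are manifolds of dimension \(D_t\), so \(0\le\gamma_t\le D_t\).\qed

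\subsection{Proof of theorem \ref{Mexact}}

Let \(L\) consist of all initial segments. Then \(\nu_L=\nu\), the group \(H_{T_L}\) is the block diagonal group, and \(\X_{T_L}=\X\). The map \eqref{embedding} identifies \(\X\) with an open subset of \(\F\times\F'\) and, by (O4), the measure \(M\) with \(\nu\otimes\nu'\).

The measure \(\nu\) is exact dimensional by theorem \ref{flagtheorem}. The flag \(S\) is the unstable flag of the independent and identically distributed sequence \((g_{-n-1}^{-1})_{n\in\Z}\). This sequence has finite first moment, because \(\|g^{-1}\|\le\|g\|^{d-1}\) on \(\SL_d(\R)\). So theorem \ref{flagtheorem} applies to \(\nu'\) too.

For the maximum of the two distances on \(\F\times\F'\), a ball is a product of balls. This distance is locally bilipschitz equivalent to the one on \(\X\). Hence \(M\) is exact dimensional, with \(\Delta=\dim\nu+\dim\nu'\).\qed

\end{document}
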